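\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{thm}[defin]{Theorem}

\newcommand{\Sel}{\mathsf{S}_1^{\omega_1}(\mathcal O,\mathcal O)}
\newcommand{\Gam}{\mathsf{G}_1^{\omega_1}(\mathcal O,\mathcal O)}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}

\title{Destructibility and selection in compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dias and Tall showed that the lexicographically ordered space
${}^{\omega_1}2$ is compact and destructible and that, under the
Continuum Hypothesis, it satisfies the Rothberger selection principle of
length $\omega_1$. We give a short elementary proof that needs no
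hypothesis beyond $\mathrm{ZFC}$: by a pigeonhole argument, the
principle holds in every Lindel\"of linearly ordered space. We also
determine which compact Hausdorff spaces satisfy the principle, and we
shorten the proof that the $\aleph_1$-Borel Conjecture requires an
inaccessible cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Countably closed forcing can turn a compact space into one that is not
even Lindel\"of. F. D. Tall singled out the spaces that resist such
forcing in his work on Arhangel'ski\u\i's problem about the size of
Lindel\"of spaces with points $G_\delta$.

\begin{defin}[Tall \cite{tall95}]
A Lindel\"of space is \emph{destructible} if, in some extension by
countably closed forcing, its open sets generate a non-Lindel\"of
topology. Otherwise it is \emph{indestructible}.
\end{defin}

This notion is tied to the long versions of the Rothberger property and
of the corresponding game.

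\begin{defin}
A \emph{selection} from a sequence $(\mathcal U_\xi)_{\xi\in\alpha}$ of
open covers of $X$ is a sequence $(U_\xi)_{\xi\in\alpha}$ with
$U_\xi\in\mathcal U_\xi$ for all $\xi$. The space $X$ satisfies
$\mathsf S_1^\alpha(\mathcal O,\mathcal O)$ if every such sequence of
covers admits a selection that covers $X$. In the game
$\mathsf G_1^\alpha(\mathcal O,\mathcal O)$, player One presents the
covers one at a time, player Two chooses $U_\xi$ as soon as
$\mathcal U_\xi$ is presented, and One wins exactly when the resulting
selection fails to cover $X$.
\end{defin}

J. Pawlikowski \cite{pawl} proved that One has a winning strategy in
$\mathsf G_1^\omega(\mathcal O,\mathcal O)$ precisely on the spaces where
$\mathsf S_1^\omega(\mathcal O,\mathcal O)$ fails. M. Scheepers and Tall
\cite{schtall} proved that One has a winning strategy in $\Gam$ on a
Lindel\"of space precisely when that space is destructible. This led them
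to ask:

\begin{prob}[Scheepers-Tall \cite{schtall}]
\label{st}
Must a Lindel\"of space that satisfies $\Sel$ be indestructible?
\end{prob}

R. R. Dias and Tall gave a consistent negative answer.

\begin{thm}[Dias-Tall {\cite[Theorem 1.9]{dt}}]
\label{old}
Some compact $T_2$ space is destructible and, if the Continuum Hypothesis
$(\mathrm{CH})$ holds, satisfies $\Sel$.
\end{thm}

Their example, discussed further in \cite{dtz}, is ${}^{\omega_1}2$ with
the lexicographical order topology. For destructibility, they analyse
its jumps and countable suprema to show that no point is a $G_\delta$,
and then apply the \v Cech-Posp\'i\v sil theorem and the theorem of
Scheepers and Tall. For $\Sel$, they show that every infinite closed set
contains an eventually constant function, and use $\mathrm{CH}$ to cover
these functions one by one. They ask whether an example exists in
$\mathrm{ZFC}$ \cite[Problem 3.15]{dt}.

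We keep their space but need none of these steps. In Section
\ref{sectionlex} we prove, in $\mathrm{ZFC}$:

\begin{thm}
\label{main}
The lexicographically ordered space ${}^{\omega_1}2$ is a compact $T_2$
destructible space that satisfies $\Sel$.
\end{thm}

This contains Theorem \ref{old} and settles Problem \ref{st} outright; we
know of no earlier proof without $\mathrm{CH}$. The idea is to cover sets
instead of points. Given $\aleph_1$ open covers of a linearly ordered
space, each point has a left and a right neighbourhood each of which fits
inside a member of infinitely many of the covers. In a compact space
finitely many such sets suffice, and they can be assigned to different
covers.

The last two sections are not needed for Theorem \ref{main}. In Section
\ref{sectioncompact} we use the same idea to answer
\cite[Problem 4.11]{dt} for Hausdorff spaces; in particular:

\begin{thm}
\label{cube}
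A compact $T_2$ space satisfies $\Sel$ if and only if it has no
continuous map onto $[0,1]^{\omega_1}$.
\end{thm}

The other result announced in the abstract of \cite{dt} concerns the
following statement.

\begin{defin}[Tall-Usuba \cite{usuba}]
The \emph{$\aleph_1$-Borel Conjecture} asserts that, among Lindel\"of
$T_3$ spaces, the indestructible ones are exactly those with no
continuous image of size $>\aleph_1$ in $[0,1]^{\omega_1}$.
\end{defin}

\begin{thm}[Dias-Tall {\cite[Theorem 1.18]{dt}}]
\label{equic}
$\mathrm{ZFC}$ is consistent with the $\aleph_1$-Borel Conjecture if and
only if it is consistent with the existence of an inaccessible cardinal.
\end{thm}

In \cite{dt} this is deduced from theorems of Tall-Usuba and of Solovay
together with a new example built from a Kurepa tree. In Section
\ref{sectiontrees} we quote the same two theorems and give a shorter
construction of the example.

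\section{Preliminaries}

We follow \cite{eng} for topology and \cite{kunen} for set theory. The
ground model is denoted by $\mathbf M$. Countably closed forcing adds no
countable sequence of elements of $\mathbf M$, and so preserves
$\omega_1$.

A subset of a linear order is \emph{convex} if it contains every point
lying between two of its points. The order topology is Hausdorff and has
a base of convex open sets. It is compact if every subset, including the
empty one, has a least upper bound \cite[3.12.3]{eng}.

We write ${}^{\omega_1}2$ for the set of functions from $\omega_1$ to
$2=\{0,1\}$, and ${}^{<\omega_1}2$ for the set of their proper initial
segments. In the \emph{lexicographical order}, $f\prec g$ means that
$f\ne g$ and that $f(\alpha)<g(\alpha)$ at the first $\alpha$ where they
differ.

A \emph{$\pi$-base} for a point $x$ of a space is a family of non-empty
open sets that has a member inside each neighbourhood of $x$.

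An \emph{$\omega_1$-tree} is a tree $T$ of height $\omega_1$ whose levels
$T_\alpha$ are countable. It is \emph{Kurepa} if more than $\aleph_1$ of
its branches meet every level. A \emph{path} of $T$ is a downwards closed
chain, possibly empty.

\section{Destructibility together with $\Sel$}
\label{sectionlex}

\begin{defin}
Given a sequence $(\mathcal U_\alpha)_{\alpha\in\omega_1}$ of open covers
of a space, call a set \emph{small} if, for infinitely many $\alpha$, it
is included in some member of $\mathcal U_\alpha$.
\end{defin}

\begin{prop}
\label{lots}
Every Lindel\"of linearly ordered space $X$ satisfies $\Sel$.
\end{prop}

\begin{proof}
Let $(\mathcal U_\alpha)_{\alpha\in\omega_1}$ be open covers of $X$, and
fix $x\in X$. For each $\alpha$, choose a convex open set
$I_\alpha\ni x$ included in a member of $\mathcal U_\alpha$, and put
$L_\alpha=\{y\in I_\alpha:y\le x\}$. The sets $L_\alpha$ are convex and
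have the same greatest element, so any two are comparable by inclusion.

We claim that some $L_\beta$ is small. Suppose that no $L_n$ with
$n\in\omega$ is small. Then each $L_n$ is included in $L_\alpha$ for only
finitely many $\alpha$. As $\omega_1$ is uncountable, there is $\beta$
such that $L_n\not\subseteq L_\beta$ for all $n\in\omega$. But then
$L_\beta\subseteq L_n$ for all $n\in\omega$, so $L_\beta$ is small.

Symmetrically, $\{y\in I_\gamma:y\ge x\}$ is small for some $\gamma$.
Hence the neighbourhood $I_\beta\cap I_\gamma$ of $x$ is covered by two
small sets. Since $x$ was arbitrary and $X$ is Lindel\"of, we can write
$X=\bigcup_{n\in\omega}A_n$ with each $A_n$ small. Recursively choose
distinct indices $\alpha_n$ and sets
$U_{\alpha_n}\in\mathcal U_{\alpha_n}$ with $A_n\subseteq U_{\alpha_n}$,
and select arbitrarily from the remaining covers.
\end{proof}

For the rest of this section, $X$ is ${}^{\omega_1}2$ with the topology
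of the order $\prec$. The next lemma is classical (see
\cite[13.17]{gil}).

\begin{lemma}
\label{compact}
$X$ is compact.
\end{lemma}

\begin{proof}
Given $A\subseteq X$, define $f\in X$ recursively by letting
$f(\alpha)=1$ if and only if some element of $A$ extends
$(f\res\alpha)\cat(1)$. No $a\in A$ satisfies $f\prec a$, since at the
first difference $\alpha$ we would have put $f(\alpha)=1$. If $g\prec f$
with first difference $\alpha$, then $f(\alpha)=1$, so some $a\in A$
extends $(f\res\alpha)\cat(1)$, and $g\prec a$. Thus $f=\sup A$.
\end{proof}

For $s\in{}^{<\omega_1}2$, let $[s]=\{f\in X:s\subseteq f\}$. This is a
non-empty closed set: it is the interval from $s\cat(0,0,\dots)$ to
$s\cat(1,1,\dots)$. We can therefore use the forcing that destroys the
product topology on ${}^{\omega_1}2$, an example credited to Burke (see
\cite[Theorem 17]{tall95} and \cite{lhm}).

\begin{lemma}
\label{destr}
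$X$ is destructible.
\end{lemma}

\begin{proof}
Force with ${}^{<\omega_1}2$ ordered by reverse inclusion, which is
countably closed. The generic function $g:\omega_1\to2$ is not in
$\mathbf M$, but its proper initial segments are. So the sets
$X\setminus[g\res\alpha]$, $\alpha\in\omega_1$, form an increasing
sequence of proper open subsets of $X$, and they cover $X$ because
$g\notin X$. As $\omega_1$ is preserved, each countable subfamily lies
inside a single one of them, and hence is not a cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{compact}, Lemma \ref{destr} and Proposition
\ref{lots}.
\end{proof}

The game version can be seen just as directly, by applying the strategy
of \cite[Proposition 3.2]{dt} to the intervals $[s]$.

\begin{corol}
$X$ satisfies $\Sel$, although One has a winning strategy in $\Gam$
on $X$.
\end{corol}

\begin{proof}
One builds $f\in X$ during the play. In inning $\alpha$, knowing
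$s=f\res\alpha$, One presents the cover
$\{X\setminus[s\cat(0)],X\setminus[s\cat(1)]\}$, and sets $f(\alpha)=i$
if Two chooses $X\setminus[s\cat(i)]$. None of Two's choices
contains $f$.
\end{proof}

\section{The compact spaces that satisfy $\Sel$}
\label{sectioncompact}

An \emph{$\omega_1$-dyadic system} in a space is a sequence
$(F_\alpha^0,F_\alpha^1)_{\alpha\in\omega_1}$ of pairs of disjoint closed
sets such that, for each $f\in{}^{\omega_1}2$, the family
$\{F_\alpha^{f(\alpha)}:\alpha\in\omega_1\}$ has the finite intersection
property. We use the following theorem (see also \cite[3.18]{juhasz}).

\begin{thm}[\v Sapirovski\u\i\ \cite{sap}]
\label{sap}
For a compact $T_2$ space $X$, these statements are equivalent:
\begin{itemize}
\item[$(a)$] $X$ has no continuous map onto $[0,1]^{\omega_1}$;
\item[$(b)$] $X$ has no $\omega_1$-dyadic system;
\item[$(c)$] every non-empty closed subspace $F$ of $X$ has a point with
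a countable $\pi$-base in $F$.
\end{itemize}
\end{thm}

Dias and Tall observed that $\Sel$ implies $(b)$ \cite[Lemma 4.7]{dt} and
asked about the converse \cite[Problem 4.11]{dt}. The next result gives
the converse and proves Theorem \ref{cube}.

\begin{thm}
A compact $T_2$ space $X$ satisfies $\Sel$ if and only if it satisfies
the conditions of Theorem \ref{sap}.
\end{thm}

\begin{proof}
If $(F_\alpha^0,F_\alpha^1)_{\alpha\in\omega_1}$ is a dyadic system, then
by compactness no selection from the covers
$\{X\setminus F_\alpha^0,X\setminus F_\alpha^1\}$ covers $X$. So $\Sel$
implies $(b)$.

Now assume $(c)$, and suppose that no selection from the open covers
$(\mathcal U_\alpha)_{\alpha\in\omega_1}$ covers $X$. Call a closed set
\emph{bad} if no selection covers it. By compactness, an open set that
includes the intersection of a chain of closed sets includes a member of
the chain. So the intersection of a chain of bad sets is bad, and Zorn's
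Lemma gives a minimal bad set $F$, which is non-empty.

Let $\mathcal P$ be a countable $\pi$-base in $F$ for some $x\in F$. For
each $\alpha$, some member of $\mathcal U_\alpha$ contains $x$ and hence
includes an element of $\mathcal P$. As $\mathcal P$ is countable, some
$V\in\mathcal P$ is small. By minimality, some selection covers the
compact set $F\setminus V$, and finitely many of its terms suffice. Since
$V$ is small, we can replace one of the other terms by a set that
includes $V$. The new selection covers $F$, a contradiction.
\end{proof}

\section{Indestructibility and Kurepa trees}
\label{sectiontrees}

Like \cite{dt}, we take the following two results as known. For the
second, see \cite[Theorem 8.11]{stevo}.

\begin{thm}[Tall-Usuba \cite{usuba}]
\label{tu}
The $\aleph_1$-Borel Conjecture holds after an inaccessible cardinal is
L\'evy-collapsed to $\omega_2$ with countable conditions.
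\end{thm}

\begin{thm}[Solovay]
\label{solovay}
If there is no Kurepa tree, then $\omega_2$ is inaccessible in
$\mathbf L$.
\end{thm}

What remains is the following theorem, which according to \cite{dt} was
also found by Usuba.

\begin{thm}[Dias-Tall {\cite[Theorem 5.4]{dt}}]
\label{kurepa}
If there is a Kurepa tree, then some indestructible compact $T_2$ space
has weight $\le\aleph_1$ and more than $\aleph_1$ points.
\end{thm}

The proof in \cite{dt} orders the branches of the tree lexicographically,
following Todor\v cevi\'c \cite{stevo}, and compares new Dedekind cuts
with new branches. We use instead the familiar space of paths, for which
no such comparison is needed. Both proofs rest on Silver's argument,
which we include.

\begin{lemma}[Silver \cite{silver}]
\label{silver}
Countably closed forcing adds no path to an $\omega_1$-tree $T$.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\dot b$ to be a path not in $\mathbf M$. Then
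$p$ forces $\dot b$ to be uncountable, and so to meet every level. For
$q\le p$, let $C_q$ be the set of nodes that some extension of $q$ forces
into $\dot b$. If $C_q$ were a chain, it would have at most one node on
each level, and $q$ would force $\dot b=C_q\in\mathbf M$. So $C_q$
contains two incomparable nodes.

Starting from $p_\emptyset=p$, we can therefore choose, for each
$s\in{}^{<\omega}2$, incomparable nodes $t_{s\cat(0)},t_{s\cat(1)}$ and
conditions $p_{s\cat(i)}\le p_s$ forcing $t_{s\cat(i)}\in\dot b$. Let
$\delta\in\omega_1$ exceed the heights of all these nodes. For each
$f\in{}^\omega2$, take a condition below every $p_{f\res n}$ that forces
some $u_f\in T_\delta$ into $\dot b$. Then $t_{f\res n}<u_f$ for all
$n\ge1$. Hence $f\mapsto u_f$ is one-to-one, although $T_\delta$ is
countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kurepa}]
Let $T$ be a Kurepa tree and let $P$ be the set of its paths, viewed
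through characteristic functions as a subspace of the Cantor cube $2^T$.
If a subset of $T$ is not a path, two nodes witness this; so $P$ is
closed in $2^T$. Thus $P$ is compact $T_2$, has weight at most
$|T|=\aleph_1$, and has more than $\aleph_1$ points.

In a countably closed extension, $P$ is still the set of all paths of
$T$, by Lemma \ref{silver}. Its topology is still generated by the sets
$\{b\in P:t\in b\}$, $t\in T$, and their complements. So $P$ is a closed
subspace of the cube $2^T$ of the extension, and is compact there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equic}]
One direction is Theorem \ref{tu}. For the other, note that the space of
Theorem \ref{kurepa} embeds in $[0,1]^{\omega_1}$. Hence the
$\aleph_1$-Borel Conjecture implies that there is no Kurepa tree, and
then $\mathbf L$ has an inaccessible cardinal by Theorem \ref{solovay}.
\end{proof}

\end{document}
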